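\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Pt{{\sf Pt}}
\def\WPt{{\sf WPt}}
\def\RC{{\sf RC}}
\def\Aut{{\rm Aut}}
\def\free{{\rm free}}

\title{Random-order sampling and Bernoullicity\\ in Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H\"aggstr\"om, Jonasson and Lyons
that the Potts model with constant boundary spin is Bernoulli at all
temperatures, on amenable Cayley graphs and on amenable quasi-transitive
graphs satisfying their condition on spheres. Coupling from the past is
replaced by sampling each random-cluster edge once, in a random order.
\end{abstract}

\section{Introduction}\label{sect:intro}

The {\bf Potts model} on a graph $G=(V,E)$ is a random assignment of spins
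from $\{1,\ldots,q\}$ to the vertices, in which every edge whose endpoints
disagree multiplies the weight of a configuration by $e^{-2\beta}$. On an
infinite graph, one obtains a Gibbs measure $\WPt^G_{q,\beta,r}$ by fixing
the spin $r$ outside a finite set and letting that set grow.

H\"aggstr\"om, Jonasson and Lyons \cite{HJL} proved that on a large class
of amenable graphs this measure is {\bf Bernoulli} for every $\beta\ge0$.
The heart of the matter is to write it as an equivariant function of
independent random variables. They did so by running the heat-bath dynamics
of the {\bf random-cluster model} \cite{FK} from the infinite past, in the
manner of Propp and Wilson \cite{PW}, and then passing to infinite volume.

The purpose of this paper is to prove their theorem more simply. After
fixing notation in Section~\ref{sect:prelim}, we proceed in two steps.
\begin{itemize}
\item
In Section~\ref{sect:construction} we replace the dynamics by a
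{\bf sequential construction}. The edges are put in a random order, and in
each finite volume every edge is sampled once, given the earlier ones. The
samples have exactly the right laws, and they decrease as the volume grows.
Their infimum is the equivariant function we need. There are no clocks, no
convergence to equilibrium and no limit in time.
\item
In Section~\ref{sect:Bernoullicity} we deduce Bernoullicity. The proof in
\cite{HJL} uses the Ornstein--Weiss theory of locally compact groups,
together with the amenability and unimodularity of the automorphism group.
We need that theory only for countable groups; for the other groups an
elementary argument suffices.
\end{itemize}
Apart from the theorem of Ornstein and Weiss for countable groups, the only
substantial result quoted is Holley's inequality on a finite set. Both are
also used in \cite{HJL}. Section~\ref{sect:remarks} records some
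by-products.

\section{Preliminaries}\label{sect:prelim}

Everything in this section is classical; see \cite{GHM}. Only
finite-volume facts will be needed.

\subsection{Graphs and groups}

Throughout, $G=(V,E)$ is infinite, connected and locally finite, and
$W,W'$ are finite subsets of $V$. Let $E_W$ be the set of edges with at
least one endpoint in $W$, and $\partial W$ the set of vertices of $W$
with a neighbor outside $W$. The graph is {\bf amenable} if
$|\partial W|/|W|$ can be made arbitrarily small. We write $S_n(x)$ for
the sphere of radius $n$ about $x$.

Automorphisms act on functions of vertices or edges by
$(\gamma\omega)(i):=\omega(\gamma^{-1}i)$. In the topology of pointwise
convergence, a closed subgroup $\Gamma$ of $\Aut(G)$ is locally compact and
second countable, and the stabilizer $\Gamma_x$ of each vertex is compact
and open. We call $\Gamma$ {\bf quasi-transitive} if it has finitely many
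orbits on $V$. In that case the degrees are bounded and every orbit is
infinite. An example is a finitely generated infinite group acting on one
of its Cayley graphs by left multiplication.

\subsection{Stochastic domination}

Configurations of zeros and ones are ordered coordinatewise. We use
Holley's inequality \cite{Ho} in the form given in
\cite[Theorem~4.8]{GHM}.

\begin{lem}[Holley]\label{lem:Holley}
Let $\nu$ and $\nu'$ be strictly positive probability measures on
$\{0,1\}^B$, with $B$ finite. Suppose that
\[
\nu'\bigl(\omega(e)=1\bigm|\omega=\eta'\text{ off }e\bigr)\le
\nu\bigl(\omega(e)=1\bigm|\omega=\eta\text{ off }e\bigr)
\]
for all $e\in B$ and $\eta'\le\eta$. Then $\nu'(H)\le\nu(H)$ for every
increasing event $H$.
\end{lem}

\subsection{The random-cluster model}

Let $0<p<1$ and $q\ge1$. Given $\omega\in\{0,1\}^E$, call $e$ open if
$\omega(e)=1$. The {\bf clusters} of $\omega$ are the components of the
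graph formed by $V$ and the open edges, and $k_W(\omega)$ is the number of
clusters contained in $W$. The {\bf wired random-cluster measure} $\RC_W$
lives on the configurations that are open off $E_W$, and gives them
probabilities proportional to
\[
q^{k_W(\omega)}\prod_{e\in E_W}p^{\omega(e)}(1-p)^{1-\omega(e)}.
\]
Given all other edges, an edge $e\in E_W$ is therefore open with
probability
\begin{equation}\label{eq:single}
p\qquad\text{or}\qquad\frac{p}{p+(1-p)q}\le p .
\end{equation}
The first value applies exactly when the other open edges join the
endpoints of $e$ once $V\setminus W$ is glued into a single vertex. So this
probability is increasing in the other edges and decreasing in $W$. The
usual comparison of boundary conditions follows.

\begin{lem}\label{lem:compare}
Let $W\subseteq W'$, let $A\subset E$ be finite, and let
$e\in E_W\setminus A$. If $\xi'\le\xi$ in $\{0,1\}^A$, then
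\[
\RC_{W'}\bigl(\omega(e)=1\bigm|\omega=\xi'\text{ on }A\bigr)\le
\RC_{W}\bigl(\omega(e)=1\bigm|\omega=\xi\text{ on }A\bigr),
\]
provided both conditioning events have positive probability.
\end{lem}

\begin{proof}
Put $B:=E_W\setminus A$, and condition the measure on the left further on
the states of all edges outside $B$. Whatever these states are, they lie
below the states under the measure on the right, which are $\xi$ on $A$ and
$1$ elsewhere. By \eqref{eq:single}, Lemma~\ref{lem:Holley} applies to the
two resulting measures on $\{0,1\}^B$. Now average over the extra
conditioning.
\end{proof}

\subsection{The Potts model}

Fix an integer $q\ge2$, a spin $r\in\{1,\ldots,q\}$ and $\beta\ge0$. The
measure $\Pt_W$ lives on the configurations $\sigma\in\{1,\ldots,q\}^V$
that equal $r$ off $W$, and gives them probabilities proportional to
\[
\exp\bigl(-2\beta\,|\{[x,y]\in E_W:\sigma(x)\ne\sigma(y)\}|\bigr).
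\]
The measure $\WPt:=\WPt^G_{q,\beta,r}$ is the weak limit of $\Pt_{W_n}$ as
$W_n\uparrow V$. (The volume $V_n$ of \cite{HJL} corresponds to
$W_n=V_n\setminus\partial V_n$.) Our construction will show again that the
limit exists and does not depend on the sequence.

If all degrees are at most $\Delta$ and $v\in W$, then under $\Pt_W$, given
all other spins, each value of $\sigma(v)$ has probability at least
\begin{equation}\label{eq:energy}
c:=e^{-2\beta\Delta}/q .
\end{equation}

The two models are linked by the coupling of Edwards and Sokal \cite{ES}.

\begin{lem}\label{lem:ES}
Let $\beta>0$ and $p=1-e^{-2\beta}$. Sample $\omega$ from $\RC_W$, give
independent uniform spins to the clusters contained in $W$, and give spin
$r$ to all other clusters. The resulting $\sigma$ has law $\Pt_W$.
\end{lem}

\begin{proof}
The possible pairs $(\omega,\sigma)$ are those in which $\omega=1$ off
$E_W$, $\sigma=r$ off $W$, and open edges join equal spins. The factor
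$q^{k_W(\omega)}$ cancels, so such a pair has probability proportional to
$\prod_{e\in E_W}p^{\omega(e)}(1-p)^{1-\omega(e)}$. Summing over $\omega$
leaves a factor $1-p$ for each edge whose endpoints disagree.
\end{proof}

\section{A sequential construction}\label{sect:construction}

Sampling edges one at a time from shared uniform variables is a standard
way to couple two random-cluster measures; see, e.g., \cite{DRT,HK}. So is
the use of independent labels to order a set equivariantly; Harel and
Spinka \cite{HS} order their heat-bath updates in this way. Our observation
is that one pass, in a random order common to all volumes, makes the
dynamics unnecessary. We have not found this in the literature. The
monotone passage to infinite volume and the rule for choosing the spin of a
cluster are as in \cite{HJL}.

Let $I:=V\cup E$, and give the elements $i\in I$ independent {\bf labels}
\[
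Y(i)=\bigl(T(i),U(i)\bigr),\qquad\text{uniform on }[0,1)^2 .
\]
We work on the invariant event of probability one that the $T(i)$ are
distinct, and say that $i$ is {\bf earlier} than $j$ if $T(i)<T(j)$.

For each finite $W$, define $X_W\in\{0,1\}^E$ as follows. Edges outside
$E_W$ are open. The edges of $E_W$ are treated from earliest to latest, and
$X_W(e):=1$ if and only if
\begin{equation}\label{eq:rule}
U(e)<\RC_W\bigl(\omega(e)=1\bigm|
\omega=X_W\text{ on the edges of $E_W$ earlier than $e$}\bigr).
\end{equation}
Given $T$, the chain rule for conditional probabilities shows that $X_W$
has law $\RC_W$. Hence it also has this law unconditionally.

\begin{lem}\label{lem:monotone}
If $W\subseteq W'$, then $X_{W'}\le X_W$.
\end{lem}

\begin{proof}
The inequality can fail only on the finite set $E_W$. Suppose that $e$ is
the earliest edge at which it fails, and let $A$ be the set of edges of
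$E_{W'}$ earlier than $e$. Then $X_{W'}\le X_W$ on $A$. In \eqref{eq:rule}
we may condition on all of $A$, because the edges of $A\setminus E_W$ are
open both in $X_W$ and $\RC_W$-almost surely. By Lemma~\ref{lem:compare},
the threshold in \eqref{eq:rule} for $W'$ is at most the threshold for $W$.
So $X_{W'}(e)\le X_W(e)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:factor}
There is an $\Aut(G)$-equivariant Borel function $\sigma$ of the labels $Y$
whose law is $\WPt$.
\end{prop}

\begin{proof}
Put $s(x):=1+\lfloor qU(x)\rfloor$ for $x\in V$. If $\beta=0$, take
$\sigma:=s$. Otherwise let $p:=1-e^{-2\beta}$ and
\[
X:=\inf_W X_W ,
\]
the infimum being over all finite $W\subset V$. On each finite cluster of
$X$, let $\sigma$ equal $s(x)$, where $x$ is the earliest vertex of the
cluster. On infinite clusters let $\sigma:=r$. This function is Borel. It
is equivariant because $X_{\gamma W}(\gamma Y)=\gamma X_W(Y)$ and $\gamma$
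permutes the finite subsets of $V$.

To find its law, define $\sigma_W$ from $X_W$ in the same way, using the
earliest vertex for the clusters contained in $W$ and the spin $r$ for all
others. The spins $s(x)$ are independent of $(T,X_W)$, so $\sigma_W$ has
law $\Pt_W$ by Lemma~\ref{lem:ES}. Let $W_n\uparrow V$. By
Lemma~\ref{lem:monotone}, $X_{W_n}\downarrow X$. Consider a cluster $C$ of
$X$. If $C$ is infinite, it lies in an infinite cluster of every $X_{W_n}$,
so $\sigma_{W_n}=r=\sigma$ on $C$. If $C$ is finite, then for large $n$ we
have $C\subseteq W_n$ and $X_{W_n}=X$ on $E_C$. Thus $C$ is a cluster of
$X_{W_n}$, and again $\sigma_{W_n}=\sigma$ on $C$. Hence
$\sigma_{W_n}\to\sigma$ pointwise, and $\sigma$ has law $\WPt$.
\end{proof}

\section{Bernoullicity}\label{sect:Bernoullicity}

Let $\Gamma$ be a closed subgroup of $\Aut(G)$. A {\bf $\Gamma$-factor} of
a $\Gamma$-invariant process is its image under a $\Gamma$-equivariant
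measurable map. An action is {\bf free} if almost every point is fixed by
the identity alone. Following \cite{OW,HJL}, we call an action
{\bf Bernoulli} if it is a free $\Gamma$-factor of a Poisson process on
$\Gamma$. Here the intensity is a left Haar measure, and $\Gamma$ acts by
left multiplication. For Cayley graphs the word classically means
isomorphism to a finite-valued i.i.d.\ process, and we prove that as well.
The condition on spheres is
\begin{equation}\label{eq:spheres}
\text{if $x\ne y$ lie in one $\Gamma$-orbit, then $S_n(x)\ne S_n(y)$ for
infinitely many $n$.}
\end{equation}

\begin{thm}[{\cite[Theorem~4.1]{HJL}}]\label{thm:main}
Assume that either
\begin{itemize}
\item[\rm(a)] $\Gamma$ is amenable and $G$ is a Cayley graph of $\Gamma$, or
\item[\rm(b)] $G$ is amenable and $\Gamma$ is a closed quasi-transitive
subgroup of $\Aut(G)$ satisfying \eqref{eq:spheres}.
\end{itemize}
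Then $\WPt^G_{q,\beta,r}$ is Bernoulli for the action of $\Gamma$, for all
integers $q\ge2$, all $r\in\{1,\ldots,q\}$ and all $\beta\ge0$. If the
vertex stabilizers are finite, as in {\rm(a)}, then the action is
isomorphic to a finite-valued i.i.d.\ process indexed by $\Gamma$.
\end{thm}

For the Ising model, see the earlier work of Adams \cite{Ad}. Since
\cite{HJL}, two other routes from independent labels to random-cluster
measures have appeared. Harel and Spinka \cite{HS} use coupling from the
past and obtain quantitative results on finitary codings. Tim\'ar \cite{Ti}
uses no dynamics. He works with an equivariant sequence of coarser and
coarser partitions of an amenable graph into finite cells, and couples
successive levels by Strassen's theorem. Proposition~\ref{prop:factor}
needs neither partitions nor amenability.

We quote the factor theorem and the isomorphism theorem of Ornstein and
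Weiss \cite{OW} in the following combined form. Entropy of an action means
Kolmogorov--Sinai entropy.

\begin{thm}[Ornstein and Weiss]\label{thm:OW}
Let $\Gamma$ be a countably infinite amenable group. Consider a free
$\Gamma$-factor of an i.i.d.\ process indexed by $\Gamma$ with values in a
standard Borel space. If the factor has entropy $h$, then it is isomorphic
to every i.i.d.\ process indexed by $\Gamma$ whose marginal has Shannon
entropy $h$.
\end{thm}

Two things remain to be checked: that the action is free, and that the
labels $Y$ can be produced from randomness carried by $\Gamma$. For the
first we use the counting argument of \cite{HJL}, arranged to cover both
cases at once.

\begin{lem}\label{lem:free}
Under {\rm(a)} or {\rm(b)}, the action of $\Gamma$ on $\WPt$ is free.
\end{lem}

\begin{proof}
Fix $x\ne y$ in one orbit, and let
$\Gamma_{x,y}:=\{\gamma\in\Gamma:\gamma x=y\}$. Countably many such sets
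cover $\Gamma\setminus\{1\}$, so it is enough to show that almost surely no
element of $\Gamma_{x,y}$ fixes $\sigma$.

For infinitely many vertices $v$ there are finite sets $A\ni v$ and
$B\not\ni v$ such that $\gamma A=B$ for all $\gamma\in\Gamma_{x,y}$. In case
(a), $\Gamma_{x,y}$ has a single element $\gamma$, and we take $A=\{v\}$
and $B=\{\gamma v\}$. In case (b), take $A=S_n(x)$ and $B=S_n(y)$ whenever
these differ; they have equal size, so $A\setminus B$ contains a vertex
$v$. We can therefore choose such triples $(v_k,A_k,B_k)$, $k\ge1$, with
$v_k\notin A_j\cup B_j$ for $j<k$.

If some element of $\Gamma_{x,y}$ fixes $\sigma$, then all the events
\[
H_k:=\Bigl\{\sum_{u\in A_k}\sigma(u)=\sum_{u\in B_k}\sigma(u)\Bigr\}
\]
occur. The spins off $v_k$ determine $H_1,\ldots,H_{k-1}$, and leave at
most one value of $\sigma(v_k)$ for which $H_k$ occurs. By
\eqref{eq:energy}, $\Pt_W(H_1\cap\cdots\cap H_k)\le(1-c)^k$ as soon as $W$
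contains $v_1,\ldots,v_k$. Let $W\uparrow V$ and then $k\to\infty$.
\end{proof}

The next lemma does not involve the Potts model. The idea of extracting
randomness from cells with a prescribed number of Poisson points, and
sharing it out, is taken from Holroyd, Lyons and Soo \cite{HLS}. Wilkens
\cite{Wi} proves much stronger results for Poisson processes on nondiscrete
groups, but a direct argument is enough here.

\begin{lem}\label{lem:labels}
Let $\Gamma$ be closed and quasi-transitive, let $o\in V$, and put
$K:=\Gamma_o$. If $K$ is finite, then $Y$ is a $\Gamma$-factor of a
standard Borel i.i.d.\ process indexed by $\Gamma$. If $K$ is infinite,
then $Y$ is a $\Gamma$-factor of a Poisson process on $\Gamma$.
\end{lem}

\begin{proof}
Suppose that we have a random nonempty set $P\subseteq\Gamma$ with finitely
many points in each left coset of $K$. Suppose also that each $g\in P$
carries a mark $Z_g=(Z_g(i))_{i\in I}$, and that given $P$, all the
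$Z_g(i)$ are independent and uniform on $[0,1)^2$. Let $N(i)$ be the finite
nonempty set of those $g\in P$ for which $go$ is closest to $i$, and put
\[
Y(i):=\sum_{g\in N(i)}Z_g(g^{-1}i)\pmod 1
\]
in each coordinate. Different $i$ use disjoint sets of variables, so the
$Y(i)$ are independent and uniform. If each $g$ is moved to $\gamma g$,
keeping its mark, then $Y$ becomes $\gamma Y$. So it suffices to produce
such a marked set equivariantly. For finite $K$, take $P=\Gamma$ with
i.i.d.\ marks.

Now let $K$ be infinite, so that Haar measure has no atoms. The infinitely
many left cosets of $K$ have the same finite positive measure. Hence almost
surely some of them contain exactly three Poisson points. Condition on
which cosets these are. Each of them then contains a triangle of three
independent uniform points, and different triangles are independent. Fix a
Borel injection $\iota\colon K\to[0,1]$, and define the length of a side
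$\{g,h\}$ to be
\[
\min\{\iota(g^{-1}h),\,\iota(h^{-1}g)\}.
\]
Lengths are unchanged by left multiplication, and for fixed $g$, each
length arises from at most two points $h$. So the lengths have atomless
laws, and the three sides of a triangle almost surely have different
lengths. For each triangle, let $R$ be the length of its shortest side and
$g$ the point opposite that side.

By left invariance, the law of $R$ is the same in every coset. Moreover,
$g$ and $R$ are independent. Indeed, multiply the triangle on the left by
an independent uniform element of the compact group that stabilizes its
coset. This preserves the law of the triangle and the value of $R$, and
makes $g$ uniform on the coset independently of $R$. Since $R$ has an
atomless law, there is a Borel function $\psi$ such that $\psi(R)$ is a
family of independent uniform points of $[0,1)^2$ indexed by $I$. Let $P$
be the set of the points $g$, one from each triangle, with marks
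$Z_g:=\psi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The action is free by Lemma~\ref{lem:free}. If $K$ is infinite, then
Proposition~\ref{prop:factor} and Lemma~\ref{lem:labels} exhibit $\WPt$ as
a factor of a Poisson process on $\Gamma$, and we are done.

Let $K$ be finite. Then $\Gamma$ is discrete and countably infinite, all
vertex stabilizers are finite, and the same two results exhibit $\WPt$ as a
factor of an i.i.d.\ process indexed by $\Gamma$. Fix a finite set
$D\subset V$ meeting every orbit.

The group $\Gamma$ is amenable. In case (a) this is assumed. In case (b),
put $F:=\{\gamma:\gamma D\cap W\ne\emptyset\}$, a finite set with
$|F|\ge|W|/|D|$. Given $g\in\Gamma$, choose a finite connected set
$D'\supseteq D\cup gD$. If $\gamma\in F$ and $\gamma g\notin F$, then
$\gamma D'$ meets both $W$ and its complement, and hence meets
$\partial W$. There are at most $|\partial W|\sum_{u\in D'}|\Gamma_u|$ such
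$\gamma$. So the sets $F$ form a F\o lner sequence when
$|\partial W|/|W|\to0$.

Theorem~\ref{thm:OW} therefore applies. The entropy $h$ is finite, since
the spins on $D$ form a finite generating partition. It is positive, since
otherwise the action would be isomorphic to the one-point action, which is
not free. Every $h\in(0,\infty)$ is the Shannon entropy of some law on a
finite set, and also of some Poisson law. Thus the action is isomorphic
both to a finite-valued i.i.d.\ process and to a Poisson process on
$\Gamma$.
\end{proof}

\section{Further remarks on the construction}\label{sect:remarks}

\subsection{Other boundary conditions and parameters}

Apply \eqref{eq:rule} to the random-cluster measure of the finite graph
spanned by $E_W$, declare all other edges closed, and call the result
$X^\free_W$. The proofs of Lemmas~\ref{lem:compare} and \ref{lem:monotone}
show that $X^\free_W$ increases with $W$ and that $X^\free_W\le X_W$. So
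$X^\free:=\sup_W X^\free_W$ is an equivariant sample of the free
random-cluster measure, and
\[
X^\free_W\le X^\free\le X\le X_W .
\]
By the same proofs, all four configurations increase when $(p,q)$ is
changed so that neither number in \eqref{eq:single} decreases. One set of
labels thus gives a simultaneous invariant monotone coupling of the kind
built in \cite[Section~3]{HJL}.

The outer two configurations depend only on the labels in $E_W$. If the
free and wired measures coincide, then $X^\free=X$ almost surely, so the
outer two agree at any given edge once $W$ is large. In that case $X$ is a
finitary function of the labels. The existence of a finitary coding under
this hypothesis is due to Harel and Spinka \cite{HS}.

\subsection{The role of the hypotheses}

Amenability was used only for finite stabilizers. For infinite stabilizers,
$\WPt$ is a free factor of a Poisson process under \eqref{eq:spheres}
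whether or not $G$ is amenable.

Condition \eqref{eq:spheres} was used only in Lemma~\ref{lem:free}, so it
can be replaced by any hypothesis that makes the action on $\WPt$ free. The
other criterion proved in \cite{HJL} is that $\Gamma$ is countable and each
$\gamma\ne1$ moves infinitely many vertices. Our proof of case (a) covers
it, with $\{\gamma\}$ in place of $\Gamma_{x,y}$. A remark in \cite{HJL}
also announces a variant that assumes only freeness of the action on an
i.i.d.\ process. That variant is not part of their Theorem~4.1, and we make
no claim about it.

\end{document}
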